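# The response of the first levels as a chain of Kontsevich matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** The lowest states of a dense chaotic ensemble are unusually stiff against perturbations. So far this has been quantified by the distribution of one number, the fidelity susceptibility. We determine the law of their entire linear response, for any number of parameters, at any energy in the edge window, and in all three Dyson classes. The response function is a continued fraction whose coefficients come from a Markov chain of random matrices, each weighted by the cubic Kontsevich action. The first two sites give the joint law of level curvature and the full quantum geometric tensor. Beyond the curvature, we show that the result extends to non-Gaussian invariant ensembles and deterministic perturbations, and that it resolves individual levels.

---

*Introduction:—* A chaotic ensemble with a sharp spectral edge has a few terminal states whose properties differ from those of the bulk. Altland, van der Heijden, Micklitz, Rozali and Telles de Miranda named them the universality class of the first levels (UFL) and identified them in two-dimensional gravity [1]. Their main result is the distribution of the fidelity susceptibility $g$ at the edge of the $D$-dimensional Gaussian unitary ensemble: a sum of seven powers of $x=g/D^{1/3}$, multiplied by $e^{-1/(12x^3)}$. Telles de Miranda and Micklitz have since treated the orthogonal class [2].

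Both works describe one real number, for one perturbation, in a Gaussian ensemble. In the bulk, distributions are known for the susceptibility [3], the two-parameter quantum geometric tensor (QGT) of the unitary class [4], and the level curvature [5]. The unitary curvature distribution has also been obtained at the edge [6].

Curvature and QGT are the first two members of an infinite sequence of tensors governing the response to slow driving. In this Letter we find the joint law of the whole sequence at the edge, with the distributions of Refs. [1,2] as one-dimensional marginals. Proofs are given in the end matter and the supplemental material.

*Signatures of the spectral edge:—* Let $H,H_1,\dots,H_k$ be independent self-adjoint $D\times D$ matrices with real, complex or quaternion entries ($\beta=1,2,4$), each with weight $\exp(-\frac{\beta D}{4}\,\mathrm{tr}\,H^2)$. For $\beta=4$, "tr" is the real trace, and traces and determinants count each Kramers pair once. The lower edge lies at $-2$, and the UFL occupies the window

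$$E=-2+h^2\epsilon,\qquad h\equiv D^{-1/3},\qquad \epsilon=\mathcal O(1).$$

The effective theory of this window is the Kontsevich model [1,7], with action

$$S(X)=\mathrm{tr}\left(\tfrac13X^3+\epsilon X\right).\tag{1}$$

This action is unbounded, and usually appears in complex contour integrals. Below it will also serve as a probability weight for observables.

*State geometry and response:—* The linear response of an eigenstate $|n\rangle$ to $H\to H+\sum_\alpha\lambda_\alpha H_\alpha$ is encoded in the $k\times k$ matrix

$$\Pi_{\alpha\gamma}(\omega)=\sum_{m\ne n}\frac{\langle n|H_\alpha|m\rangle\langle m|H_\gamma|n\rangle}{E_m-E_n-\omega}=\sum_{j\ge1}(\chi_j)_{\alpha\gamma}\,\omega^{j-1}.\tag{2}$$

The coefficient $\chi_1$ gives the second-order level shift, i.e. the curvature. The coefficient $\chi_2$ is the QGT, which contains the fidelity susceptibilities, the quantum metric and the Berry curvature. Next, $\chi_3$ gives the cranking mass, and $\chi_4$ the excitation probability under a slow linear ramp. Such higher coefficients are known as generalized adiabatic susceptibilities [8].

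As in Ref. [1], we first condition on a level at $E$, using the normalized average $\sum_n\langle\delta(E-E_n)\cdots\rangle$. The scaled response is

$$\hat\Pi(\zeta)\equiv\frac{\Pi(h^2\zeta)-1}{h}=\sum_{j\geq1}\hat\chi_j\zeta^{j-1},\tag{3}$$

so that $\hat\chi_1=(\chi_1-1)/h$, and $\hat\chi_j=h^{2j-3}\chi_j$ for $j\ge2$.

We trade the $\hat\chi_j$ for self-adjoint $k\times k$ matrices $X_j$ through the Stieltjes continued fraction

$$\hat\Pi(\zeta)=-X_1+\cfrac{\zeta}{L_1-\cfrac{\zeta}{L_2-\cfrac{\zeta}{L_3-\cdots}}},\qquad L_j\equiv X_j+X_{j+1}.\tag{4}$$

It is read as a power series, with fractions denoting matrix inverses. We call the $X_j$ sites and the $L_j$ links. The first $j$ sites and the first $j$ tensors determine each other. For example,

$$\hat\chi_1=-X_1,\qquad\hat\chi_2=L_1^{-1},\qquad\hat\chi_3=L_1^{-1}L_2^{-1}L_1^{-1}.\tag{5}$$

*The Kontsevich chain:—* Our method is to integrate over the first-order corrections to the state, instead of over the matrix elements of the perturbations. For one parameter this amounts to the auxiliary-vector method of Refs. [2,3]. The new observation is that the step reproduces the original problem, with a smaller Hamiltonian and a higher power of its determinant. It can therefore be iterated. The procedure resembles tridiagonalization [9,10], but runs in powers of $(H-E)^{-1}$. Each step yields two sites.

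**Theorem 1.** *Fix $\epsilon\in\mathbb R$ and $k,r\ge1$ such that $p=\beta(1+rk)$ is even. As $D\to\infty$, the tensors $\hat\chi_1,\dots,\hat\chi_{2r}$ converge jointly in distribution, locally uniformly in $\epsilon$. Their limit is given by Eq. (4), where the sites have the probability density*

$$\boxed{\;P_\epsilon(X_1,\dots,X_{2r})\propto\prod_{j=1}^{2r}e^{-\frac\beta2S(X_j)}\prod_{j=1}^{2r-1}\big|\det(X_j+X_{j+1})\big|^{\beta(1+jk/2)}\;\mathcal K_p(X_{2r})\;}\tag{6}$$

*on the domain where all odd links $L_1,L_3,\dots,L_{2r-1}$ are positive definite. The last factor is the nonzero, nonnegative polynomial*

$$\mathcal K_p(X)=\int_{\mathbb R^p}d^p\tau\,\prod_{i<j}|\tau_i-\tau_j|^{4/\beta}\prod_{j=1}^pe^{u_j^3/3+\epsilon u_j}\det(X+u_j),\qquad u_j=1+i\tau_j.\tag{7}$$

The parity condition is automatic for $\beta=2,4$. For $\beta=1$ it asks for odd $k$ and $r$, and all other cases follow as marginals, by dropping tensors or a parameter.

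The laws for different $r$ are consistent, since they are limits of marginals of one distribution. They define a semi-infinite Markov chain, whose law we write as $\mathrm{Prob}_\epsilon$. The polynomial $\mathcal K_p$, which sums up the remainder of the chain, is an incomplete multivariate Airy function of Desrosiers and Liu [11]. For $\beta=2$, Andréief's identity reduces it to

$$\mathcal K_p(X)\propto\det_{0\le i,j<p}\big[\partial_\epsilon^{\,i+j}\det(X+\partial_\epsilon)\,\mathrm{Ai}(-\epsilon)\big].$$

For $r=1$, the theorem says that *the inverse QGT is the sum of two Kontsevich matrices, one of which is the level curvature*. Set $\Gamma=\hat\chi_2$, with eigenvalues $x_a>0$, and integrate over $\Xi=(X_2-X_1)/2$. With respect to the flat measure on $\Gamma$, the density of the full tensor is

$$P_\epsilon(\Gamma)\propto\frac{\exp\left(-\frac{\beta}{24}\mathrm{tr}\,\Gamma^{-3}-\frac{\beta\epsilon}{2}\mathrm{tr}\,\Gamma^{-1}\right)}{(\det\Gamma)^{\frac32+\beta(k+\frac12)}\prod_{a<b}(x_a+x_b)^{\beta/2}}\;\Big\langle\mathcal K_{\beta(k+1)}\big(\tfrac12\Gamma^{-1}+\Xi\big)\Big\rangle_\Xi.\tag{8}$$

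The brackets denote the normalized Gaussian average with weight $\exp(-\frac\beta2\mathrm{tr}\,\Gamma^{-1}\Xi^2)$, which is a finite sum of Wick contractions.

The earlier results provide a check. Take $k=1$ and $\epsilon=0$, so that $\langle\Xi^2\rangle=x/\beta$, and let $c=-\mathrm{Ai}'(0)/\mathrm{Ai}(0)\approx0.729$.

- For $\beta=1$, Eq. (7) gives $\mathcal K_2(X)\propto X^2+3cX+\frac{3}{2c}$. The powers $x^{-2},\dots,x^{-5}$ in Eq. (8) then have coefficients $1,\frac3{2c},\frac{3c}2,\frac14$. These are the values $1,\,2.06,\,1.09,\,0.25$ of Ref. [2].
- For $\beta=2$, it gives $\mathcal K_4(X)\propto X^4+4.757X^3+10.68X^2+11.57X+5.139$. The powers $x^{-5/2},\dots,x^{-17/2}$ then have coefficients $1,\,7.12,\,11.61,\,8.72,\,3.56,\,0.79,\,0.08$, as in Ref. [1].

The chain also relates different orders of the response. At fixed neighbors, the density of $X_j$ is continuously differentiable, and it is confined because one adjacent link is positive. Integration by parts gives

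$$\Big\langle X_j^2+\epsilon-(2+jk)L_j^{-1}-\big(2+(j-1)k\big)L_{j-1}^{-1}\;\Big|\;X_{j\pm1}\Big\rangle=0,\tag{9}$$

with the last term absent for $j=1$. For $k=1$, and without the brackets, this is the alternative discrete Painlevé I equation [12]. For $\beta=2,4$, where the means are finite, the case $j=1$ is a sum rule linking state geometry to level curvature:

$$(k+2)\langle\hat\chi_2\rangle=\epsilon+\langle\hat\chi_1^2\rangle.\tag{10}$$

*Individual levels and universality:—* We now drop both Gaussian assumptions and follow a level of given index.

Let $H$ have weight $\exp(-\frac{\beta D}2\mathrm{tr}\,\mathcal V(H))$, where $\mathcal V$ is a confining polynomial that is one-cut regular. This means that the mean density is positive inside a single interval and has square-root edges, and that the effective potential exceeds its minimum outside the interval. Choose the origin and unit of energy so that the normalized density is $\simeq\sqrt{E+2}/\pi$ at the lower edge.

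Let the $H_\alpha$ be deterministic, self-adjoint and traceless, with norms bounded in $D$ and $D^{-1}\mathrm{tr}\,H_\alpha H_\gamma\to\delta_{\alpha\gamma}$. Write $E_n=-2+h^2\epsilon_n$ for the $n$-th lowest level.

**Theorem 2.** *For fixed $n$, the variables $(\epsilon_n,\hat\chi_2,\hat\chi_3,\dots)$ of this level converge in finite-dimensional distribution to a limit independent of $\mathcal V$ and of the $H_\alpha$. In this limit (with $k$ odd if $\beta=1$), any event $\mathcal A$ defined by the links satisfies*

$$\mathrm{Prob}(\epsilon_n\in d\epsilon,\ \mathcal A)=\rho_\beta(\epsilon)\,d\epsilon\;\mathrm{Prob}_\epsilon\Big(\mathcal A,\ \sum_{l\ge1}n_-(L_{2l})=n-1\Big).\tag{11}$$

*Here $\rho_\beta$ is the limiting level density at the edge, and $n_-$ counts negative eigenvalues.*

The ground state is thus the sector of the chain in which every link is positive. Each negative eigenvalue of an even link moves the state up by one level.

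*Discussion:—* The low-frequency response of the UFL is governed to all orders by a nearest-neighbor matrix chain. The symmetry class enters the bulk of the chain through the type of the matrices and an overall power $\beta$. The potential and the perturbations drop out of all $\hat\chi_j$ with $j\ge2$. Kontsevich integrals have recently also appeared in the admittance statistics of white-noise Schrödinger operators [13], a different problem.

Two limits of scope should be noted. Theorem 2 does not include the curvature $\hat\chi_1$, whose centering depends on the whole spectrum. It also holds at fixed potential, so it makes no claim about JT gravity at finite $e^{S_0}$, or about the SYK model. Whether the sites of the chain correspond to branes in the string description of Ref. [1] remains open.

---

## End matter: derivation of the chain

**The conditioned ensemble.** For an $N\times N$ self-adjoint matrix $M$ and an $N\times k$ matrix $V$, define

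$$d\mu_{N,\nu}=|\det M|^{\beta\nu}\,e^{-\frac{\beta D}4\mathrm{tr}(M+E)^2-\frac{\beta D}2\mathrm{tr}V^\dagger V}dM\,dV,\qquad\Pi(\omega)=V^\dagger(M-\omega)^{-1}V.$$

Fixing one level at $E$ leaves the others with the Gaussian eigenvalue weight times $\prod_m|E_m-E|^\beta$. The elements $V_{m\alpha}=\langle m|H_\alpha|n\rangle$ are independent Gaussians, and their law is invariant under left rotations. Hence Eq. (2) has the law induced by $\mu_{D-1,1}$, after normalization. Below, $D-N$, $\nu$ and $k$ are fixed, and constant factors are dropped.

**One step.** Substitute $V=MU$, with Jacobian $|\det M|^{\beta k}$. Then

$$\Pi(\omega)=U^\dagger\big[M+\omega+\omega^2(M-\omega)^{-1}\big]U.$$

By rotation invariance we may take $U=\binom{G^{1/2}}{0}$ with $G=U^\dagger U>0$. The radial measure is $(\det G)^{\frac\beta2(N-k+1)-1}dG$. Decompose

$$M=\begin{pmatrix}A&B^\dagger\\B&M'\end{pmatrix},\qquad B=V'(1+G)^{-1/2},\qquad dB=\det(1+G)^{-\frac\beta2(N-k)}dV',$$

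where $A$ is $k\times k$. Up to a constant, the exponent becomes

$$-\tfrac{\beta D}4\mathrm{tr}\big[(1+2G)A^2+2EA\big]-\tfrac{\beta D}4\mathrm{tr}(M'+E)^2-\tfrac{\beta D}2\mathrm{tr}\,V'^\dagger V'.$$

The pair $(M',V')$ therefore has the original Gaussian weight. Let $\Pi'$ be its response function and set $A'=(1+G)^{1/2}A(1+G)^{1/2}$. Schur's formula gives

$$\det M=\det M'\,\frac{\det(A'-\Pi'(0))}{\det(1+G)},\tag{12}$$

$$\Pi(\omega)=G^{1/2}AG^{1/2}+\omega G+\omega^2(G+G^2)^{1/2}\big[A'-\omega(1+G)-\Pi'(\omega)\big]^{-1}(G+G^2)^{1/2}.\tag{13}$$

Now introduce self-adjoint matrices $W$ and $\Xi$ by

$$1+2G=(hW)^{-1},\qquad A=(hW)^{1/2}(2h\Xi-E)(hW)^{1/2},\qquad0<hW<1.$$

Then $A'=1+hP$ and $G^{1/2}AG^{1/2}=1-hQ$, where

$$\begin{aligned}P&=W+(1+hW)^{1/2}(\Xi-\tfrac{h\epsilon}2)(1+hW)^{1/2},\\Q&=W-(1-hW)^{1/2}(\Xi-\tfrac{h\epsilon}2)(1-hW)^{1/2}.\end{aligned}\tag{14}$$

The $A$-dependent part of the exponent equals $-\beta\,\mathrm{tr}\,W\Xi^2+\frac{\beta DE^2h}4\mathrm{tr}\,W$. With $\kappa=1+\beta(k-1)/2$, the Jacobians are $dG\propto(\det W)^{-2\kappa}dW$ and $dA\propto(\det W)^\kappa d\Xi$. Also, $G=(1-hW)/(2hW)$ and $1+G=(1+hW)/(2hW)$.

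Collecting factors and writing $Q'=-\hat\Pi'(0)$, we obtain the exact recursion

$$d\mu_{N,\nu}\;\longrightarrow\;\Omega_\nu(W,\Xi)\,dW\,d\Xi\;\big|\det(P+Q')\big|^{\beta(\nu+k)}\,d\mu_{N-k,\nu+k},\tag{15}$$

valid for integrals of any function of $\Pi$. In terms of the eigenvalues $w_a$ of $W$,

$$\Omega_\nu=(\det W)^{\beta(\nu+k/2)}e^{-\beta\,\mathrm{tr}W\Xi^2}\prod_af(w_a),\qquad f(w)=\frac{(1-hw)^{\frac\beta2(N-k+1)-1}}{(1+hw)^{\frac\beta2(N+k)+\beta\nu}}\,e^{\beta DE^2hw/4},$$

and $f(w)=0$ for $hw\geq1$.

**Iteration.** Apply Eq. (15) $r$ times, starting from $\mu_{D-1,1}$, and put $\nu_l=1+(l-1)k$. The variables $(W_l,\Xi_l)_{l\le r}$ have a joint density proportional to

$$\prod_{l=1}^r\Omega_{\nu_l}(W_l,\Xi_l)\prod_{l=1}^{r-1}\big|\det(P_l+Q_{l+1})\big|^{\beta(1+lk)}\;F_D(P_r),\tag{16}$$

$$F_D(P)=\int d\mu_{D-1-rk,\,1+rk}\;\det(P+Q')^p .$$

The absolute value could be dropped in $F_D$ because $p$ is even.

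**The limit.** As $h\to0$, Eq. (14) gives $P\to W+\Xi$ and $Q\to W-\Xi$. Expanding $\ln\frac{1-hw}{1+hw}$ to third order gives $f(w)\to e^{-\beta(w^3/3+\epsilon w)}$. Because

$$\mathrm{tr}\big(\tfrac13W^3+\epsilon W+W\Xi^2\big)=\tfrac12\big[S(W+\Xi)+S(W-\Xi)\big],$$

we have, in the limit,

$$\Omega_\nu\propto\det(Q+P)^{\beta(\nu+k/2)}e^{-\frac\beta2[S(Q)+S(P)]},\qquad Q+P=2W>0.$$

The supplemental material proves two further facts. First, $c_DF_D\to\mathcal K_p\not\equiv0$ for suitable constants $c_D>0$. Second, $c_D$ times Eq. (16) is dominated by an integrable function independent of $D$. The normalized density (16) therefore converges in total variation. With $X_{2l-1}=Q_l$ and $X_{2l}=P_l$, its limit is Eq. (6).

It remains to identify the tensors. Put $\Gamma=hG=\frac12(W^{-1}-h)$. Equation (13) becomes

$$\hat\Pi=-Q+\zeta\Gamma+\zeta^2(\Gamma^2+h\Gamma)^{1/2}\big[P-\hat\Pi'-\zeta(\Gamma+h)\big]^{-1}(\Gamma^2+h\Gamma)^{1/2}.$$

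Hence $\hat\chi_1,\dots,\hat\chi_{2r}$ are functions of $(W_l,\Xi_l)_{l\le r}$ alone. These functions converge locally uniformly wherever the links are invertible. At $h=0$ we have $\Gamma^{-1}=Q+P$, and the Woodbury identity turns the recursion into

$$\hat\Pi=-Q+\zeta\big[Q+P-\zeta(P-\hat\Pi')^{-1}\big]^{-1}.$$

Its iteration is Eq. (4). Every step holds along any convergent sequence of values of $\epsilon$, which gives local uniformity. This proves Theorem 1. ∎

---

## Supplemental material

### The terminal polynomial

We use the following duality of Desrosiers [14, Proposition 7], restated as Eq. (1.8) of Ref. [11], at coinciding spectral arguments. For $H$ of any size with weight $e^{-\frac{\beta D}4\mathrm{tr}H^2}$, and fixed self-adjoint $\Theta$,

$$\big\langle\det(H+\Theta)^p\big\rangle_H=\Big\langle\prod_{j=1}^p\det(\Theta+iy_j)\Big\rangle_y.\tag{17}$$

Here $y\in\mathbb R^p$ has the normalized weight $\propto\prod_{i<j}|y_i-y_j|^{4/\beta}e^{-D\sum_jy_j^2/2}$.

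By Schur's formula, $F_D(P)$ is proportional to the Gaussian average of

$$\det\begin{pmatrix}1+hP&V'^\dagger\\V'&M'\end{pmatrix}^p.$$

Add to the upper block an independent Gaussian matrix with weight $e^{-\frac{\beta D}4\mathrm{tr}(\cdot)^2}$. This replaces $F_D$ by $\mathcal G_hF_D$, its convolution with a Gaussian of variance $\mathcal O(h)$. The result has the form of Eq. (17), with $\Theta=(1+hP)\oplus(-E)1_{N}$ and $N=D-1-rk$.

Substitute $iy_j=1+E+hu_j$, and shift all $u_j$ together to the line $\mathrm{Re}\,u_j=1$. A common shift leaves the Vandermonde factor unchanged, and the remaining factor is entire with Gaussian decay. For some $c_D>0$ we get

$$c_D\,\mathcal G_hF_D(P)=\int d^p\tau\prod_{i<j}|\tau_i-\tau_j|^{4/\beta}\prod_j(1+hu_j)^{N}e^{\epsilon u_j+D(h^2u_j^2/2-hu_j)}\det(P+u_j+h\epsilon).$$

The integrand converges pointwise to that of Eq. (7). On the contour $|1+hu|\geq1$, and $\ln(1+s)\le s$ gives, for $h\le1$,

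$$\Big|(1+hu)^Ne^{D(h^2u^2/2-hu)}\Big|\le\exp\Big(\frac13-\frac{2+h}{2(1+h)^2}\tau^2\Big)\le e^{1/3-3\tau^2/8}.$$

By dominated convergence, $c_D\mathcal G_hF_D\to\mathcal K_p$ coefficientwise.

To remove the convolution, let $\mathcal S$ be the span of the polynomials $P\mapsto\det(P+B)^p$ with $B$ self-adjoint. This space is finite-dimensional and translation invariant, and it contains $F_D$. So $\mathcal G_h$ acts on $\mathcal S$ and tends to the identity there. Thus $c_DF_D\to\mathcal K_p$ in $\mathcal S$, and in particular $\mathcal K_p\ge0$.

Define $d(P)=\det(1+P^2)^{1/2}\geq1$. The Cauchy–Binet and Cauchy–Schwarz inequalities give

$$|\det(P+B)|\le d(P)\,d(B).\tag{18}$$

For quaternions, use the complex $2k\times2k$ representation. Applying Eq. (18) to a basis of $\mathcal S$ yields the uniform bound

$$c_DF_D(P)\le C\,d(P)^p.\tag{19}$$

We must still show that $\mathcal K_p\not\equiv0$ at every $\epsilon$. For diagonal $X=\mathrm{diag}(x,x_2,\dots,x_k)$, the coefficient of $x_2^p\cdots x_k^p$ is the $k=1$ polynomial $\mathcal K(x)$. It therefore suffices to treat $k=1$.

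Divide the integrand of Eq. (7) by $x+u_j$, differentiate with respect to $u_j$, and sum over $j$. The integral of this total derivative vanishes. Using $u^2/(x+u)=u-x+x^2/(x+u)$, we find

$$\partial_\epsilon\mathcal K=\tfrac2\beta\,\partial_x^2\mathcal K-(x^2+\epsilon)\,\partial_x\mathcal K+px\,\mathcal K.$$

This is a closed linear system of ordinary differential equations for the $p+1$ coefficients of $\mathcal K$. If they all vanished at one $\epsilon$, they would vanish at every $\epsilon$. However, for $\epsilon=-s^2$ the contour $\mathrm{Re}\,u_j=s$ gives the leading coefficient

$$e^{-2ps^3/3}\int d^p\tau\prod_{i<j}|\tau_i-\tau_j|^{4/\beta}e^{-\sum_j(s\tau_j^2+i\tau_j^3/3)}.$$

As $s\to\infty$ this is asymptotic to a positive Gaussian integral, so it is nonzero.

### Domination

By Eqs. (18) and (19), $c_D$ times Eq. (16) is bounded by a constant times a product over $l$ of the factors

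$$\Omega_\nu(W,\Xi)\,d(Q)^{\beta\nu}\,d(P)^{\beta(\nu+k)},\qquad\nu=\nu_l.\tag{20}$$

It suffices to dominate one such factor. The inequality $\ln\frac{1-t}{1+t}\le-2t-\frac23t^3$ gives $f(w)\le e^{-\beta w^3/6+Cw}$ for large $D$.

In the eigenbasis of $W$, write $\Xi_{ab}=Y_{ab}\sqrt{2/(w_a+w_b)}$. Then $\mathrm{tr}\,W\Xi^2=\mathrm{tr}\,Y^2$. Apart from a compact angular integral,

$$dW\,d\Xi\propto\prod_aw_a^{-1/2}\prod_{a<b}\frac{|w_a-w_b|^\beta}{(w_a+w_b)^{\beta/2}}\;d^kw\,dY,$$

and the second product is at most $\prod_{a<b}(w_a+w_b)^{\beta/2}$.

Let $s_a^2=w_a^{-1/2}+w_a$. Since $|\Xi_{ab}|\le|Y_{ab}|(w_aw_b)^{-1/4}$ and $hw_a<1$, Eq. (14) bounds the $(a,b)$ entries of $P$, $Q$ and the identity by $C(1+\|Y\|)s_as_b$. Hence

$$d(P),\ d(Q)\le C(1+\|Y\|)^k\prod_as_a^2.$$

The singularities at small $w_a$ now cancel exactly:

$$w_a^{\beta(\nu+k/2)}\,s_a^{2\beta(2\nu+k)}=(1+w_a^{3/2})^{\beta(2\nu+k)}.$$

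Including the measure, Eq. (20) is at most

$$\prod_aw_a^{-1/2}\,e^{-\beta w_a^3/6+Cw_a}\;e^{-\beta\,\mathrm{tr}Y^2}$$

times a fixed polynomial in $w$ and $\|Y\|$. This is integrable.

For $l=1$ the factor $d(Q)^\beta$ is not needed, which improves the bound by $\prod_aw_a^{\beta/2}$. Both $\hat\chi_2$ and $\hat\chi_1^2$ grow at most like $1/\min_aw_a$ as $W$ degenerates. Their means are therefore finite for $\beta=2,4$, as used in Eq. (10).

### Universality

We use two published results for the potentials of Theorem 2.

1. For fixed $K$, the vector $(\epsilon_1,\dots,\epsilon_K)$ converges in distribution to the lowest points $e_1<\dots<e_K$ of the Airy$_\beta$ process. These points satisfy $e_m\to\infty$ almost surely [15,16].
2. Let $s_D$ be the normalized trace of the resolvent and $m_{\mathcal V}$ its limit. For $z=-2+i\eta$, small $\eta>0$ and $q=1,2$, one has $\langle|s_D(z)-m_{\mathcal V}(z)|^q\rangle\le C(D\eta)^{-q}$ [17, Theorem 1.1].

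Take $\eta=h^2T$ in the second result, and use $\mathrm{Im}\,m_{\mathcal V}\le C\sqrt\eta$. For fixed $T\geq1$ and large $D$ this gives

$$\Big\langle\Big(\sum_m\frac1{\epsilon_m^2+T^2}\Big)^q\Big\rangle\le CT^{-q/2}.\tag{21}$$

The eigenvectors of $H$ are Haar distributed and independent of the levels. The array $V_{m\alpha}=\langle m|H_\alpha|n\rangle$, $m\neq n$, has the Gram matrix

$$(C_D)_{\alpha\gamma}=\langle n|H_\alpha H_\gamma|n\rangle-\langle n|H_\alpha|n\rangle\langle n|H_\gamma|n\rangle.$$

By concentration on the sphere, $C_D$ tends to the identity in probability. Given $|n\rangle$, the other eigenvectors form a Haar frame of its orthogonal complement. Hence, in law,

$$V=\xi(\xi^\dagger\xi)^{-1/2}C_D^{1/2},$$

where $\xi$ has independent Gaussian entries with $\langle|\xi_{m\alpha}|^2\rangle=1$ and is independent of the levels. Writing $\xi_m$ for its rows, we have for $j\ge2$

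$$\hat\chi_j=R^\dagger\sum_{m\ne n}\frac{\xi_m^\dagger\xi_m}{(\epsilon_m-\epsilon_n)^j}\,R,\qquad R=(\xi^\dagger\xi/D)^{-1/2}C_D^{1/2}\to1.$$

For Gaussian perturbations the same formula holds with $R=1$.

Choose $T\geq2$ large, and then $K$ large. With probability close to one, $|\epsilon_n|<T/2$ and $\epsilon_K>T$. On this event, every $m>K$ satisfies

$$(\epsilon_m-\epsilon_n)^{-j}\le\frac{8}{\epsilon_m^2+T^2}.$$

By Eq. (21), the terms with $m>K$ then contribute at most $CT^{-1/2}$ in mean. By Fatou's lemma the same holds for the Airy points. The finitely many remaining terms converge by the first result. Thus, jointly in $j\geq 2$,

$$(\epsilon_n,\hat\chi_j)\to\Big(e_n,\ \sum_{m\ne n}\frac{\xi_m^\dagger\xi_m}{(e_m-e_n)^j}\Big),\tag{22}$$

independently of $\mathcal V$ and the $H_\alpha$.

To identify this limit, return to the Gaussian model. Let $\phi$ be continuous with compact support, and let $\Phi$ be a bounded continuous function of finitely many $\hat\chi_j$, $j\ge2$. At finite $D$, the sum $\sum_n\langle\phi(\epsilon_n)\Phi^{(n)}\rangle$ equals the conditioned average of $\Phi$, integrated against $\phi$ and the level density.

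Equation (21) with $q=2$ bounds the second moment of the number of levels in the support of $\phi$. The limit therefore commutes with the sum over $n$, and the choice $\Phi=1$ shows that the level density converges weakly to $\rho_\beta$. The locally uniform convergence in Theorem 1 now gives

$$\sum_n\big\langle\phi(e_n)\,\Phi^{(n)}\big\rangle=\int d\epsilon\,\rho_\beta(\epsilon)\,\phi(\epsilon)\,\langle\Phi\rangle_\epsilon,\tag{23}$$

where $\langle\cdot\rangle_\epsilon$ is the average in the chain. In particular, the links of each level in Eq. (22) are almost surely well defined and invertible, and the odd ones are positive.

### Counting levels

To obtain Eq. (11) from Eq. (23), it remains to show that the links of the $n$-th level satisfy $\sum_ln_-(L_{2l})=n-1$.

Let $J=\mathrm{diag}\big((e_m-e_n)^{-1}\big)_{m\ne n}$, and let $v$ have rows $\xi_m/(e_m-e_n)$. Equation (22) then reads $\hat\chi_{j+2}=v^\dagger J^jv$. The block Hankel matrix

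$$\mathcal H_r=(\hat\chi_{i+j+3})_{0\le i,j<r}$$

represents the quadratic form of $J$ on the span of the columns of $v,Jv,\dots,J^{r-1}v$.

The operator $J$ is bounded with distinct eigenvalues, and almost surely no entry of $v$ vanishes. By polynomial approximation, the union of these spans is dense. Hence $n_-(\mathcal H_r)$ increases to $n_-(J)=n-1$.

We now compute $n_-(\mathcal H_r)$ from the links, using the classical string representation of a Stieltjes fraction. Set

$$\mathcal L_o=\mathrm{diag}(L_1,L_3,\dots,L_{2r-1})>0,\qquad\mathcal L_e=\mathrm{diag}(L_2,L_4,\dots,L_{2r}),$$

and let $(\mathcal Bu)_l=u_l-u_{l+1}$ with $u_{r+1}=0$. Successive Schur complements show that the upper left block of

$$(\mathcal L_o-\zeta\,\mathcal B^\dagger\mathcal L_e^{-1}\mathcal B)^{-1}$$

is the fraction $(\hat\Pi+X_1)/\zeta$ of Eq. (4), truncated at $L_{2r}$. The truncation is exact through order $\zeta^{2r-1}$. Therefore $\hat\chi_{j+2}=v_r^\dagger J_r^jv_r$ for $j\le2r-1$, where

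$$J_r=\mathcal L_o^{-1/2}\mathcal B^\dagger\mathcal L_e^{-1}\mathcal B\,\mathcal L_o^{-1/2},\qquad v_r=(L_1^{-1/2},0,\dots,0)^\dagger.$$

The matrix $J_r$ is block tridiagonal with invertible off-diagonal blocks, so $(v_r,J_rv_r,\dots,J_r^{r-1}v_r)$ is invertible. It follows that $\mathcal H_r$ is congruent to $J_r$, and hence to $\mathcal L_e^{-1}$. Sylvester's law of inertia gives

$$n_-(\mathcal H_r)=\sum_{l\le r}n_-(L_{2l}).$$

Letting $r\to\infty$ completes the proof of Theorem 2. ∎
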